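# Algebraic hyperbolicity of complete intersections outside their lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^n$ be a very general complete intersection of general type, of codimension $c$, whose equations have degrees adding up to $d$. We prove that $X$ is algebraically hyperbolic outside the union of its lines if and only if it contains no smooth conic, that is, if and only if $2d\ge 3n-c$. The same condition decides whether all subvarieties outside the lines are of general type. The only cases left open are the eleven families of fourfolds with $d=n+2$.

## Introduction

Let $X\subset \mathbb P^n$ be a very general complex complete intersection of dimension $m=n-c\ge2$, with equations of degrees $2\le d_1\le\dots\le d_c$. Put
$$d=\sum d_i,\qquad k=d-n-1,$$
so that $K_X=kH$, and assume $k\ge1$. Let $L(X)$ be the union of the lines of $X$. One says that $X$ is *algebraically hyperbolic outside* $L(X)$ if there is an $\varepsilon>0$ such that
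$$2g(C)-2\ge\varepsilon\deg C$$
for every integral curve $C\not\subset L(X)$, where $g$ is the geometric genus. In the conjectures of Lang and Demailly ([L], [D]), the failure of hyperbolicity is confined to a proper closed subset of $X$. We ask for which multidegrees this subset is $L(X)$.

If $m\le k+2$ there are no lines, and the answer is known. After work of Clemens, Ein, Voisin and many others ([C1], [E], [V], [ClR], [P], [CR1], [BP], [LZ]), it is shown in [G] that $X$ is then algebraically hyperbolic and that all its subvarieties are of general type.

The results in the presence of lines are partial. For hypersurfaces, following [ClR] and [P], Coskun and Riedl [CR2] prove hyperbolicity outside $L(X)$ when $m\le 2k-1$. Subvarieties of geometric genus zero in hypersurfaces are studied further in [A]. For arbitrary $c$, Bastianelli and Pacienza [BP] prove that a subvariety $Y\not\subset L(X)$ of codimension at most $2k-2$ is of general type, provided that
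$$\sum_i\binom{d_i+1}2-d_1-d_c\ge 3n-\dim Y-1 .$$
Under a similar condition they obtain positive geometric genus up to codimension $2k$. These conditions exclude, for instance, all intersections of quadrics.

We remove the extra condition and reach codimension $2k+1$ if $k\ge2$, and codimension $2$ if $k=1$ (Theorem 5.1). We also obtain the linear genus bound in this range (Theorem 5.2). This gives the exact threshold (Theorem 5.3):

> *Assume $(m,k)\ne(4,1)$. Then $X$ is algebraically hyperbolic outside $L(X)$ if and only if $m\le 2k+2$. This is also equivalent to the absence of smooth conics on $X$, and to every positive-dimensional subvariety not contained in $L(X)$ being of general type.*

The case $(m,k)=(4,1)$ is not decided here.

The framework is that of Clemens, Ein and Voisin. We let $Y$ move with the equations of $X$, and regard its conormal vectors as linear functionals on the space of equations. Attaching a line to these functionals, and differentiating it by means of a Lie bracket, are ideas from [V], [C2], [ClR] and [P], extended to complete intersections in [BP]. Measuring the degree of the resulting family of lines comes from [CR1].

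We add two steps. First, we compare the Harder–Narasimhan filtration of the conormal sheaf with those of the bundles of linear forms and of conics through a point. Second, we differentiate the planes and conics which this comparison produces. As a result, $K_Y$ bounds the degree of a family of linear spaces of dimension at most two through the points of $Y$. A uniform version of the Mordell theorem over function fields then completes the proof.

In §1 we set up the families and the slopes. In §2 we differentiate lines, planes and conics, and in §3 we bound $K_Y$ from below. The facts needed about plane curves are collected in §4, and the theorems are proved in §5.

## 1. Invariant families of subvarieties

Write $S_t=H^0(\mathcal O_{\mathbb P^n}(t))$, $B=\bigoplus S_{d_i}$ and $G=GL_{n+1}$. We take *very general* to mean that the coefficients of the equations $F=(F_1,\dots,F_c)\in B$ of $X$ are algebraically independent over $\overline{\mathbb Q}$. We shall often use the identity
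$$d-c=m+k+1. \tag{1}$$

Let $\mathcal M_t$ be the kernel of $S_t\otimes\mathcal O\to\mathcal O(t)$, and put $\mathcal M=\bigoplus\mathcal M_{d_i}$. The universal complete intersection $\mathcal X\subset\mathbb P^n\times B$ is the total space of $\mathcal M$. Its fibre over a point $p$ is the space $B_p$ of tuples vanishing at $p$. For a subscheme $Z\ni p$, let $I_Z\subset B_p$ be the space of tuples vanishing on $Z$.

We represent a subvariety of $X$ by a desingularization $f:Y\to X$. We write $a$ for its codimension and assume $1\le a\le m-1$.

**1.1. Definition.** We call $Y$ *generic* if it is the fibre, over a point $b\in B'$ lying over $F$, of a commutative $G$-equivariant diagram
$$\begin{array}{ccc}\mathcal Y'&\longrightarrow&\mathcal X\\ \downarrow&&\downarrow\\ B'&\longrightarrow&B\end{array}$$
of irreducible varieties defined over $\overline{\mathbb Q}$, where $B'\to B$ is étale and $\mathcal Y'\to B'$ is smooth and projective.

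**1.2. Lemma.** *Every $f:Y\to X$ with $f(Y)\not\subset L(X)$ can be deformed, in a smooth projective family of maps to $X$, to a generic one whose image is not contained in $L(X)$.*

*Proof.* Since $X$ is of general type, $F$ has finite stabilizer in $G$. Hence there is an affine subspace $\Theta\subset B$, defined over $\overline{\mathbb Q}$, such that $G\times\Theta\to B$ is dominant and generically finite. Write $F=gF_0$ with $F_0\in\Theta$.

Spread out $g^{-1}f$ over a variety defined over $\overline{\mathbb Q}(F_0)$. Choose a closed point of the open set where the fibre is smooth and maps birationally to a subvariety not contained in the union of the lines. The corresponding map spreads out over a variety $\Theta'$ étale over $\Theta$. Translate this family by $G$, and take for $B'$ a suitable invariant open subset of $G\times\Theta'$. ∎

Until the end of §3, $Y$ is generic. Let $\mathcal Y\subset\mathcal X$ be the closure of the image of $\mathcal Y'$. Very general points of $Y$ give points of $\mathcal Y$ which are generic over $\overline{\mathbb Q}$. So a constructible condition defined over $\overline{\mathbb Q}$ holds at a general point of $Y$ if and only if it holds at a general point of $\mathcal Y$.

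The fibre $\Sigma\subset B_p$ of $\mathcal Y$ over $p$ has codimension $a$. It is irreducible, and it is invariant under the stabilizer of $p$. At a general point $(p,F)$ we put $T=T_F\Sigma$.

Fix a nonzero class $\alpha$ in the closed cone of movable curves on $Y$. If $Y$ is a curve, take $\alpha=[Y]$. Degrees are computed against $\alpha$, and we put
$$e=H\cdot\alpha,\qquad \kappa=K_Y\cdot\alpha .$$
We omit $f^*$, and we freely remove subsets of codimension two from $Y$.

Torsion-free sheaves on $Y$ have Harder–Narasimhan filtrations with respect to $\alpha$ ([GKP]). We list the slopes of a sheaf $\mathcal A$ in decreasing order, repeating each according to the rank of its graded piece. We denote by $\mathcal A_{>t}$ the step of the filtration with slopes greater than $t$. Every homomorphism $\mathcal A\to\mathcal B$ sends $\mathcal A_{>t}$ into $\mathcal B_{>t}$.

**1.3. Definition.** A *linear space along $Y$* is a rational map $y\mapsto\Lambda(y)$ to the Grassmannian of $\gamma$-planes such that $f(y)\in\Lambda(y)$. It defines exact sequences
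$$0\to J\to S_1\otimes\mathcal O\to E\to0,\qquad 0\to Q\to E\to\mathcal O(H)\to0,$$
where $E$ is the bundle of linear forms on $\Lambda$. Its *degree* is $\delta(\Lambda)=\deg E\ge0$.

We have $Q=\mathcal M_1/J$ and $\deg Q=\delta(\Lambda)-e$. The bundles $J^*$ and $E^*\otimes\det E=\bigwedge^\gamma E$ are globally generated. Therefore:
$$\text{the slopes of }J^*\text{ are at most }\delta(\Lambda),\quad\text{and } E\text{ embeds in a sum of copies of }\det E. \tag{2}$$

Suppose that $\Lambda$ is the restriction of an equivariant rational map on $\mathcal Y$ defined over $\overline{\mathbb Q}$. On $\Sigma$ this map dominates the Grassmannian of $\gamma$-planes through $p$. Let $\psi$ be its differential at $F$, and put
$$T_\Lambda=\ker\psi\subset T.$$
This space has codimension $a+\gamma(n-\gamma)$ in $B_p$. Its annihilators form a saturated subsheaf $\mathcal N_\Lambda\subset\mathcal M^*$ on $Y$.

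**1.4. Proposition.** *In this situation,*
$$\kappa\ge(k+n-\gamma)e-n\,\delta(\Lambda)-\deg\mathcal N_\Lambda .$$
*In particular, if $\mathcal N\subset\mathcal M^*$ is the annihilator of $T$, then $\kappa\ge ke-\deg\mathcal N$.*

*Proof.* Let $\mathbb F$ be the variety of pointed $\gamma$-planes. Lift $\mathcal Y'$ to $\mathcal X\times_{\mathbb P^n}\mathbb F$, and let $\mathcal V$ be the cokernel of the differential of the lift, restricted to $Y$.

The relative tangent bundle of $\mathbb F\to\mathbb P^n$ restricts to $J^*\otimes Q$, which has degree $n\delta(\Lambda)-(n-\gamma)e$. Hence
$$\deg\mathcal V=\kappa-(k+n-\gamma)e+n\delta(\Lambda).$$

The relative tangent bundle of $\mathcal X\times_{\mathbb P^n}\mathbb F$ over $\mathbb F$ is $\mathcal M$. By homogeneity $\mathcal Y'$ maps submersively to $\mathbb F$. Thus $\mathcal M\to\mathcal V$ is surjective, with kernel $T_\Lambda$ at a general point, and $\mathcal N_\Lambda=\mathcal V^*$. The torsion of $\mathcal V$ has nonnegative degree, so $\deg \mathcal V\ge-\deg\mathcal N_\Lambda$. The last assertion is the case $\gamma=0$. ∎

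## 2. The characteristic map for lines, planes and conics

Let $\mathcal Z$ be a smooth family of subschemes through $p$ such that the spaces $I_Z$ form a vector bundle. Differentiating this bundle in a direction $\lambda\in T_Z\mathcal Z$ gives the *characteristic map*
$$\partial_\lambda:I_Z\longrightarrow B_p/I_Z.$$

**2.1. Lemma.** *Let $\Sigma'\subset B_p$ be a subvariety with a rational map to $\mathcal Z$. At a general point, let $U$ be its tangent space, $Z$ the value of the map, and $\psi$ the differential. For $u,v\in U\cap I_Z$,*
$$\partial_{\psi(v)}u\equiv\partial_{\psi(u)}v\pmod{U+I_Z}.$$

*Proof.* Extend $u$ and $v$ to local vector fields on $\Sigma'$ with values in the varying space $U\cap I_Z$. Their bracket is tangent to $\Sigma'$. Modulo $I_Z$ it equals $\partial_{\psi(u)}v-\partial_{\psi(v)}u$. ∎

For a linear space $\Lambda=\{y_1=\dots=y_{n-\gamma}=0\}$, a direction $\lambda$ is a tuple of linear forms $\lambda_j$ on $\Lambda$ vanishing at $p$. Up to sign,
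$$\partial_\lambda\Big(\sum y_jP_j\Big)=\sum\lambda_jP_j|_\Lambda,\qquad P_j\in\bigoplus_i S_{d_i-1}. \tag{3}$$

**2.2. Lemma.** *Let $Z$ be a line or a smooth conic through $p$, with $F|_Z\neq0$. Consider the tangent space to the orbit of $F$ under the stabilizer of $(p,Z)$. Its image in $B_p/I_Z$ is nonzero. If this image has dimension one, every nonzero $F_i|_Z$ vanishes only at $p$.*

*Proof.* Scalar matrices give the nonzero vector $(d_iF_i|_Z)_i$. The Lie algebra of the stabilizer also contains a nilpotent element $\xi$ acting as $t\,\partial/\partial s$, where $s,t$ are coordinates on $Z\simeq\mathbb P^1$ with $t(p)=0$. If the image has dimension one, each nonzero $F_i|_Z$ is an eigenvector of $\xi$. It is therefore killed by $\xi$, so it is a multiple of a power of $t$. ∎

For a line $\ell\ni p$, put
$$r(\ell)=\operatorname{codim}_{B_p}(T+I_\ell).$$
If $\ell\ne\ell'$, then $I_\ell+I_{\ell'}=B_p$, and so $r(\ell)+r(\ell')\le a$. Consequently, when $a\le2k+1$, a line with $r(\ell)\ge k+1$ is unique. If it exists at the general point, it defines an equivariant rational map on $\mathcal Y$.

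**2.3. Proposition.** *Assume $a\le 2k+1$ and $r(\ell)\ge k+1$. Then the image of $T_\ell$ in $B_p/I_\ell$ has dimension at most $2$.*

*Proof.* Put $r=r(\ell)$, $W=\psi(T\cap I_\ell)$ and $\rho=\dim W$. By (3), the characteristic map
$$I_\ell\longrightarrow\operatorname{Hom}\big(W,\;B_p/(T+I_\ell)\big)$$
is surjective. The subspace $T\cap I_\ell$ has codimension $a-r$ in $I_\ell$, so the restriction to it has rank at least $\rho r-(a-r)$.

By 2.1 this restriction vanishes on $T_\ell\cap I_\ell$, so its rank is at most $\rho$. Thus
$$\rho(r-1)\le a-r\le r-1,$$
and $\rho\le1$. Since $\dim B_p/I_\ell=d$, the image of $T_\ell$ has dimension
$$d-r-(n-1)+\rho=k+2-r+\rho\le2.\qquad∎$$

In the rest of this section we assume:

$(*)$ *$k\ge2$ and $a=2k+1$; at a general point, $r(\ell)\le k$ for every line $\ell\ni p$, and $T\supset I_\Lambda$ for a plane $\Lambda\ni p$.*

The plane is unique, since otherwise $T$ would contain some $I_\ell$. So it defines an equivariant rational map on $\mathcal Y$. The space $T_\Lambda$ has codimension $2d-5$ in $B_p$. Since $m\ge2k+2$, identity (1) gives
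$$d-c\ge9. \tag{4}$$

**2.4. Proposition.** *Under $(*)$ we have $T_\Lambda\supset I_\Lambda$. Moreover, for every line $\ell$ with $p\in\ell\subset\Lambda$,*
$$\operatorname{codim}_{B_p}(T_\Lambda+I_\ell)\le d-3.$$

*Proof.* The space $I_\Lambda$ is spanned by elements $v=y_lP$. Take such an element and put $\lambda=\psi(v)$. By (3), the classes $\partial_{\psi(u)}v$, for $u\in I_\Lambda$, span a subspace of $B_p/T$ of dimension at most $2$. By 2.1 the same is true of the classes $\partial_\lambda u$.

Suppose that $\lambda_j\ne0$ for some $j$, and let $\ell\subset\Lambda$ be the line $\lambda_j=0$. Taking $u=y_jP'$ with $P'$ arbitrary, we see that the image of $I_\ell$ in $B_p/T$ has dimension at most $2$. Then $r(\ell)\ge2k-1>k$, contrary to $(*)$. Hence $\psi(v)=0$, which proves the first assertion.

For the second, choose linear forms $x_1,x_2$ such that $p=\{x_1=x_2=0\}$ and $\ell=\{x_2=0\}$ in $\Lambda$. By equivariance, $T$ is spanned by $T_\Lambda$ and the vectors $x_i\,\partial F/\partial y_j$. Those with $i=2$ belong to $I_\ell$. The codimension in question is therefore at most $r(\ell)+n-2\le d-3$. ∎

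**2.5. Lemma.** *Let $\mathfrak a$ be a subspace of codimension at most $j$ in the five-dimensional space of quadratic forms on $\Lambda$ vanishing at $p$. For $j=1,2,3$, the tuples whose restrictions to $\Lambda$ lie in the ideal $(\mathfrak a)$ have codimension in $B_p$ at most $c$, $d$, $d+c$ respectively.*

*Proof.* The quotient of the coordinate ring of $\Lambda$ by $(\mathfrak a)$ has dimension at most $j+1$ in degree $2$. By Macaulay's growth theorem, its dimension in degree $t\ge2$ is at most $2$, $t+1$, $t+2$ respectively. Subtract one for the vanishing at $p$, and add over $t=d_1,\dots,d_c$. ∎

**2.6. Proposition.** *Assume $(*)$, and suppose that at a general point $T_\Lambda\supset I_\Gamma$ for a smooth conic $\Gamma\subset\Lambda$ through $p$. Then every nonzero $F_i|_\Gamma$ vanishes only at $p$.*

*Proof.* The conic is unique by 2.5, because $2d-5>d+c$. Let $\Sigma'\subset\Sigma$ be the locus where the plane is $\Lambda$; its tangent space is $T_\Lambda$. Then $\Gamma$ defines an equivariant rational map from $\Sigma'$ to the four-dimensional homogeneous space of smooth conics in $\Lambda$ through $p$. Its differential
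$$\psi':T_\Lambda\longrightarrow H^0(\mathcal O_\Gamma(2H-p))$$
is surjective. Since $\dim B_p/I_\Gamma=2d$, the space $T_\Lambda/I_\Gamma$ has dimension $5$.

We claim that $W=\psi'(I_\Gamma)$ is zero. Suppose that $\rho=\dim W\ge1$, and let $q$ be an equation of $\Gamma$. For $u\in I_\Gamma$ write $u|_\Lambda=qP$, so that $\partial_\lambda u=\lambda P|_\Gamma$. As $u$ runs through $I_\Gamma\cap\ker\psi'$, the tuples $P|_\Gamma$ fill a subspace
$$A\subset\bigoplus_i H^0(\mathcal O_\Gamma((d_i-2)H))$$
of dimension at least $2d-3c-\rho>0$.

By 2.1, multiplication maps $A\times W$ into $T_\Lambda/I_\Gamma$. This bilinear map has no zero divisors, so Hopf's lemma gives $\dim A+\rho-1\le5$. Hence $2d-3c\le6$. This is impossible, since $2d-3c\ge d-c\ge9$.

It follows that $\ker\psi'$ contains $I_\Gamma$, and that $\ker\psi'/I_\Gamma$ has dimension one. As $\ker\psi'$ contains the tangent space to the orbit of the stabilizer of $(p,\Gamma)$, we conclude by 2.2. ∎

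## 3. A lower bound for the canonical class

Put $a_1=2$, and $a_k=2k+1$ for $k\ge2$.

**3.1. Theorem.** *Let $Y$ be generic, of codimension $a\le a_k$. Assume that no line and no smooth conic of $X$ passes through a general point of $f(Y)$. Then for every movable class $\alpha$ there is a linear space $\Lambda$ along $Y$, of dimension at most $2$, such that*
$$\delta(\Lambda)\le3\kappa .$$

We first treat the lines with large $r(\ell)$.

**3.2. Lemma.** *Under the hypotheses of 3.1, suppose that at a general point there is a line $\ell$ with $r(\ell)\ge k+1$. Then $\kappa\ge\delta(\ell)$.*

*Proof.* Put $\delta=\delta(\ell)$, $q=\deg Q=\delta-e$ and $s=\sum\binom{d_i}2$. The spaces $B_p/I_\ell$ form the bundle
$$\mathcal B=\bigoplus_i Q\otimes \operatorname{Sym}^{d_i-1}E,\qquad\deg\mathcal B=dq+s\delta.$$
The images of $T_\ell$ define a saturated subsheaf $\mathcal R\subset\mathcal B$. By 2.2 and 2.3, its rank $o$ is $1$ or $2$. By (2),
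$$\deg\mathcal R\le o\big(q+(d_c-1)\delta\big).$$

The sheaf $\mathcal N_\ell$ has rank $a+n-1$ and contains $(\mathcal B/\mathcal R)^*$. The quotient has rank $a-k-2+o$ and embeds in the dual of the bundle with fibres $I_\ell$. That bundle is a quotient of a sum of copies of $J$. By (2), the quotient of $\mathcal N_\ell$ therefore has slopes at most $\delta$. Thus
$$-\deg\mathcal N_\ell\ge(d-o)q+\big(s-o(d_c-1)\big)\delta-(a-k-2+o)\delta .$$
Substituting in 1.4 gives
$$\kappa\ge(2-o)q+(2k+1-a+s-od_c)\,\delta .$$

If $o=1$, then by 2.2 some $F_i$ gives a nonzero section of $Q^{d_i}$, so $q\ge0$. The first term is therefore always nonnegative. For the second, note that
$$s-2d_c\ge(d-c)+\binom{d_c}2-3d_c+1\ge d-c-5.$$
By (1) we have $d-c-a\ge k+2$. So the coefficient of $\delta$ is at least $3k-2\ge1$. ∎

The bundle $\mathcal M_1^*$ is globally generated of degree $e$. Denote its slopes by $w_1\ge\dots\ge w_n\ge0$, and from now on put
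$$\delta=w_3+\dots+w_n=e-w_1-w_2 .$$
A step $(\mathcal M_1^*)_{>t}$ of rank $\gamma$ is the bundle $Q^*$ of a linear space $\Lambda_t$ along $Y$. This space has dimension $\gamma$ and degree $\sum_{i>\gamma}w_i$.

Multiplication by forms of degrees $d_i-1$ embeds $\mathcal M^*$ in a sum of copies of $\mathcal M_1^*$. Hence, for every subsheaf $\mathcal A\subset\mathcal M^*$:
$$\text{the slopes of }\mathcal A\text{ are at most }w_1,\quad\text{and }\mathcal A_{>t}\text{ annihilates }I_{\Lambda_t}. \tag{5}$$

**3.3. Lemma.** *Under the hypotheses of 3.1, suppose that $w_2>w_3$ and that $(*)$ holds with $\Lambda=\Lambda_{w_3}$. Then $\kappa\ge\delta$.*

*Proof.* The plane $\Lambda$ has degree $\delta$. Put $R=2d-5$, and let $\nu_1\ge\dots\ge\nu_R$ be the slopes of $\mathcal N_\Lambda$. By 1.4,
$$\kappa\ge(d-3)e-n\delta-\sum\nu_i . \tag{6}$$
By (5) and 2.4,
$$\nu_1\le w_1,\qquad \nu_{d-2}\le w_2. \tag{7}$$

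Let $\mathcal C=\ker(\operatorname{Sym}^2E\to\mathcal O(2H))$ be the bundle of conics in $\Lambda$ through $p$. Let $u_1\ge\dots\ge u_5$ be the slopes of $\mathcal C^*$. Their sum is $2e-4\delta$.

By 2.4, $\mathcal N_\Lambda$ annihilates $I_\Lambda$. So multiplication by forms of degrees $d_i-2$ embeds it in a sum of copies of $\mathcal C^*$. In particular, $(\mathcal N_\Lambda)_{>u_{j+1}}$ annihilates the ideal generated by a space of conics of codimension at most $j$. Lemma 2.5 gives
$$\nu_1\le u_1,\qquad\nu_{c+1}\le u_2,\qquad\nu_{d+1}\le u_3,\qquad\nu_{d+c+1}\le u_4. \tag{8}$$
There are two cases.

a) *Suppose that $\nu_R\le u_5$.* By (4) and (8), the five slopes
$$\nu_1,\quad\nu_{d-3},\quad\nu_{R-2},\quad\nu_{R-1},\quad\nu_R$$
are bounded by $u_1,\dots,u_5$ respectively. By (7), among the remaining slopes $d-5$ are at most $w_1$ and the other $d-5$ are at most $w_2$. Hence
$$\sum\nu_i\le(d-5)(e-\delta)+2e-4\delta,$$
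and (6) gives $\kappa\ge k\delta$.

b) *Suppose that $\nu_R>u_5$.* By (4) and (8), the slopes in the four pairs
$$(\nu_1,\nu_2),\quad(\nu_{d-4},\nu_{d-3}),\quad(\nu_{R-3},\nu_{R-2}),\quad(\nu_{R-1},\nu_R)$$
are bounded by $u_1,u_2,u_3,u_4$ respectively. Using (7) for the others, we get
$$\sum\nu_i\le(d-7)w_1+(d-6)w_2+2(2e-4\delta-u_5).$$
Therefore
$$\kappa\ge(k+2)\delta-w_2+2u_5 . \tag{9}$$

Since $u_4\ge\nu_R>u_5$, the sheaf $(\mathcal C^*)_{>u_5}$ has rank $4$. Its annihilator is a line subbundle $\mathcal L\subset\mathcal C$ of degree $-u_5$. It defines a conic $\Gamma\subset\Lambda$ through $p$, and $T_\Lambda\supset I_\Gamma$ because all slopes of $\mathcal N_\Lambda$ exceed $u_5$.

Suppose first that the general $\Gamma$ is singular. If it is singular at $p$, then $\mathcal L\subset \operatorname{Sym}^2Q$. Otherwise its component through $p$ is defined over $\mathbb C(Y)$, and $\mathcal L$ is the product of a line subbundle of $Q$ and one of $E$. In both cases $\mathcal L$ embeds in $Q\otimes E$. The largest slope of $Q$ is $-w_2$, so (2) gives $-u_5\le\delta-w_2$. By (9),
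$$\kappa\ge k\delta+w_2.$$

Suppose now that the general $\Gamma$ is smooth. By hypothesis some $F_i|_\Gamma$ is nonzero, and by 2.6 it vanishes only at $p$. Take the resultant, on $\Lambda$, of the equation of $\Gamma$, of $F_i$, and of a variable linear form $x\in S_1$. It is a nonzero polynomial of degree $2d_i$ in $x$, whose coefficients are sections of
$$\mathcal L^{-d_i}\otimes(\det E)^{2d_i}.$$
At a general point it is proportional to $x(p)^{2d_i}$. Since $S_1$ generates $\mathcal O(H)$, the factor of proportionality is a regular nonzero section of
$$\mathcal L^{-d_i}\otimes(\det E)^{2d_i}\otimes\mathcal O(-2d_iH).$$
Hence $u_5\ge2e-2\delta$. By (9),
$$\kappa\ge(k-2)\delta-w_2+4e\ge\delta.\qquad∎$$

*Proof of Theorem 3.1.* By 3.2 we may assume that, at a general point, $r(\ell)\le k$ for all lines $\ell\ni p$.

The linear space $\Lambda_{w_3}$ has dimension $\gamma\le2$ and degree $\delta+(2-\gamma)w_3\le3\delta$. It is therefore enough to prove that $\kappa\ge\delta$.

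Let $\mu_1\ge\dots\ge\mu_a$ be the slopes of $\mathcal N$. The space $\Lambda_{w_2}$ is a point or a line. So (5) gives $\mu_1\le w_1$, and $\mu_i\le w_2$ for $i>k$.

If $a\le2k$, then $\deg\mathcal N\le k(w_1+w_2)$, and 1.4 gives $\kappa\ge k\delta$.

Let $a=2k+1$, so that $k\ge2$. If $\mu_a\le w_3$, we obtain in the same way $\kappa\ge k\delta-w_3\ge\delta$. If $\mu_a>w_3$, then $w_2>w_3$, and by (5) the whole of $\mathcal N$ annihilates the ideal of the plane $\Lambda_{w_3}$. Thus $(*)$ holds, and 3.3 applies. ∎

## 4. Plane curves on complete intersections

**4.1. Proposition.** *The smooth conics of $X$ sweep out a set of codimension at least $2k+2$, and there are none if $m\le2k+2$. If $m\ge2k+3$, then $X$ contains a smooth conic which is not contained in $L(X)$.*

*Proof.* Smooth conics in $\mathbb P^n$ depend on $3n-1$ parameters, and each imposes $2d+c$ conditions on $B$. So those on $X$, if there are any, form a family of dimension
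$$3n-1-2d-c=m-2k-3.$$
This proves the first sentence.

Assume $m\ge2k+3$ and fix a smooth conic $\Gamma\simeq\mathbb P^1$. Since $\Gamma$ is a complete intersection, every homomorphism
$$N_{\Gamma/\mathbb P^n}=\mathcal O_{\mathbb P^1}(2)^{n-2}\oplus\mathcal O_{\mathbb P^1}(4)\longrightarrow\bigoplus_i\mathcal O_{\mathbb P^1}(2d_i)$$
is induced by a tuple vanishing on $\Gamma$. The incidence variety of conics and tuples dominates $B$ as soon as one such homomorphism is surjective on global sections.

To construct one, list the monomials $t^l\epsilon_i$, $0\le l\le2d_i$, of the target in the lexicographic order of $(i,l)$. Assign to the summands $\mathcal O(j)$ of the source successive blocks of $j+1$ monomials. There are enough summands to exhaust the list, and any unused ones are mapped to zero. Consider a block starting at $t^l\epsilon_i$.

- If $l+j\le2d_i$, map the summand by $t^l\epsilon_i$.
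- Otherwise map it by $t^{2d_i-j}\epsilon_i+\epsilon_{i+1}$, where $\epsilon_{c+1}=0$.

Going through the list, we find every monomial in the image, except that the monomials with index $i$ in a block of the second kind are obtained only modulo those with index $i+1$. Descending induction on $i$ gives surjectivity.

Finally, fix $p\in\Gamma$. A line through $p$ outside the plane of $\Gamma$ imposes $d>n-1$ conditions on $I_\Gamma$. A line through $p$ inside that plane imposes $d-c>1$ conditions. So a general tuple in $I_\Gamma$ vanishes on no line through $p$. Since the incidence variety of pointed conics and tuples is irreducible, the last assertion follows. ∎

Let $X^\circ$ be the complement in $X$ of $L(X)$ and of the closure of the union of the smooth conics.

**4.2. Lemma.** *Every integral plane curve $\Gamma\subset X$ which meets $X^\circ$ has geometric genus at least $2$.*

*Proof.* The plane of $\Gamma$ is not contained in $X$, so the degree $t$ of $\Gamma$ satisfies $3\le t\le d_c$. Integral curves of degree $t$ and genus $g$ in $\mathbb P^2$ depend on at most $3t+g-1$ parameters. Hence those in $\mathbb P^n$ which are plane and have $g\le1$ depend on at most $3(n-2)+3t$ parameters.

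Such a curve imposes at least $3d_i$ conditions on $S_{d_i}$. On $S_{d_c}$ it imposes
$$td_c-\frac{t(t-3)}2\ \ge\ 3d_c+\frac{t(t-3)}2$$
conditions. The number of parameters minus the number of conditions is thus at most
$$-3k+\frac{(t-3)(6-t)}2<0.\qquad∎$$

We also need a form of the Mordell theorem over function fields which is uniform in families. The proof is the tangent-lifting argument of Grauert [Gr] (see also [Vo]). We include it in order to have the required uniformity.

**4.3. Proposition.** *Let $\pi:P\to A$ be a morphism of reduced projective schemes, $H$ a line bundle on $P$, and $\sigma$ an ample line bundle on $A$. Let $U\subset P$ be open. Suppose that every component of a fibre of $\pi$ which meets $U$ is a point or a curve of geometric genus at least $2$. Then there is a constant $N$ such that*
$$H\cdot C\le N\big(\max\{2g(C)-2,0\}+\sigma\cdot C\big)$$
*for every map from a smooth connected projective curve $C$ to $P$ whose image meets $U$.*

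*Proof.* We use two standard facts about an integral projective variety.

(i) If $D$ is big, then for any line bundle $H'$ there is a $t>0$ such that $H'\cdot C\le tD\cdot C$ for all curves not mapping into a certain proper closed subset.

(ii) If a line bundle $\xi$ is big on the generic fibre of a morphism to a projective variety, and $\tau$ is ample on the target, then $\xi+t\tau$ is big for $t\gg0$.

By Noetherian induction we may assume that $P$ is integral and meets $U$, and we may discard the curves mapping into any fixed proper closed subset. If $\pi$ is generically finite onto its image, (i) applies.

Otherwise, take the Stein factorization and resolve singularities. By (i), we may assume that $P$ and $A$ are smooth, that $\sigma$ is ample on the new base, and that over an open set $A^\circ$ the map $\pi$ is smooth with connected fibres of genus $h\ge2$. After a modification over $A\setminus A^\circ$, sending a point to its pointed fibre defines a morphism $\mu:P\to\overline M_{h,1}$.

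Curves mapping into a fibre of $\pi$ satisfy the inequality by the Hurwitz formula. Curves on which $\mu$ is constant satisfy it by (i), because $(\pi,\mu)$ is generically finite. We consider the remaining curves.

Let $W$ be the variety of tangent directions of $A$. Over $A^\circ$, let $Z^\circ$ be the variety of pairs $(v,w)$ of tangent directions of $P$ and of $A$ such that $d\pi(v)\subset w$. Let $Z$ be its closure. Denote by $\xi$ and $\xi'$ the duals of the two tautological line bundles, and choose $t$ such that $\tau=\xi'+t\sigma$ is ample on $W$. Each of our curves lifts to $Z$, and
$$\xi\cdot C\le2g(C)-2,\qquad \xi'\cdot C\le 2g(C)-2.$$
Let $Z_0\subset Z^\circ$ be the closed set where the Kodaira–Spencer class of the pointed fibre vanishes on $v$. Our lifts meet $Z^\circ\setminus Z_0$, since $\mu$ is not constant on $C$.

A fibre of $Z^\circ\to W$ is the ruled surface of lines in an extension
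$$0\to T_\Gamma\to\mathcal E\to\mathcal O_\Gamma\to0,$$
where $\Gamma$ is a fibre of $\pi$. On this surface $\xi^2=2h-2>0$. An integral curve in it with $\xi$-degree at most $0$ gives, on a finite cover of $\Gamma$, a line subbundle of $\mathcal E$ of nonnegative degree. This subbundle must map isomorphically to $\mathcal O$. The resulting splitting is unique, so it descends to $\Gamma$. It is a vector field along $\Gamma$ lifting $w$. Hence the curve lies in $Z_0$ and has $\xi$-degree $0$.

Thus $\xi$ is nef and big on the surface, and positive on its curves outside $Z_0$. By (ii), on each integral $Z'\subset Z$ meeting $Z^\circ\setminus Z_0$, the bundle $\xi+t'\tau$ is big for $t'\gg0$. Fact (i) and Noetherian induction on $Z$ complete the proof. ∎

## 5. Hyperbolicity theorems

Recall that $a_1=2$ and $a_k=2k+1$ for $k\geq2$. By 4.1, a subvariety of codimension at most $a_k$ which is not contained in $L(X)$ meets $X^\circ$.

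**5.1. Theorem.** *Every positive-dimensional subvariety of $X$ of codimension at most $a_k$ which is not contained in $L(X)$ is of general type.*

*Proof.* Plurigenera are constant in smooth projective families ([S]). By 1.2 we may therefore assume that the desingularization $Y$ is generic. The pseudoeffective cone of divisors is dual to the cone of movable curves ([BDPP]). So it suffices to show that $\kappa=K_Y\cdot\alpha>0$ for every nonzero movable class $\alpha$.

Take $\Lambda$ as in 3.1, and a smooth birational model $\widetilde Y\to Y$ on which it is a morphism to the Grassmannian. The components of a general fibre map birationally to subvarieties of $X\cap\Lambda$ meeting $X^\circ$. By 4.2 they are points or curves of genus at least $2$. Hence $K_{\widetilde Y}+t\det E$ is big for $t\gg0$, and so is its push-forward to $Y$. Therefore
$$0<\kappa+t\,\delta(\Lambda)\le(1+3t)\kappa.\qquad∎$$

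**5.2. Theorem.** *If $m\le a_k+1$, then $X$ is algebraically hyperbolic outside $L(X)$.*

*Proof.* For $\gamma=0,1,2$, apply 4.3 to the projection of
$$P=\{(x,\Lambda):x\in X\cap\Lambda\}$$
to the Grassmannian of $\gamma$-planes. Take for $\sigma$ the Plücker bundle and for $U$ the preimage of $X^\circ$. The hypothesis holds by 4.2. Let $N>0$ be a constant valid for all three values of $\gamma$; it depends only on $X$.

Let $C$ be the normalization of an integral curve not contained in $L(X)$. By 1.2 we may assume that $C$ is generic, without changing $X$, the genus or the degree. By 3.1 it lifts to one of the three varieties $P$, with
$$0\le\sigma\cdot C\le3\big(2g(C)-2\big).$$
Hence $\deg C\le4N\big(2g(C)-2\big)$. ∎

**5.3. Theorem.** *Let $X$ be a very general complete intersection of general type, of dimension $m\ge2$, with $(m,k)\ne(4,1)$. The following are equivalent:*

1. *$X$ is algebraically hyperbolic outside $L(X)$;*
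2. *every positive-dimensional subvariety not contained in $L(X)$ is of general type;*
3. *$X$ contains no smooth conic;*
4. *$m\le2k+2$, that is, $2d\ge3n-c$.*

*Proof.* By 4.1, conditions 3 and 4 are equivalent, and each of 1 and 2 implies 4. If 4 holds and $(m,k)\neq(4,1)$, then $m-1\le a_k$. So 1 and 2 follow from 5.2 and 5.1. ∎

**5.4. Remarks.**

1) For hypersurfaces with $n\ge6$, the threshold is $d\ge(3n-1)/2$, in place of the bound $(3n+2)/2$ of [CR2]. The constant $\varepsilon$ obtained here is not explicit, whereas [CR2] has $\varepsilon=1$ in its range. For intersections of $c$ quadrics, condition 4 reads $5c\ge3n$.

2) The excluded case $(m,k)=(4,1)$ consists of the eleven multidegrees with $\sum(d_i-1)=6$ and $n=c+4$. These fourfolds contain no smooth conic. Our argument does not reach their curves, because the hypothesis $k\ge2$ is used for codimension $2k+1$ in 2.4, in (4), and in the estimates of §3.

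## References

[A] T. Abe, *Subvarieties of geometric genus zero of a very general hypersurface*, Algebr. Geom. **10** (2023), 41–86.

[BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. **22** (2013), 201–248.

[BP] F. Bastianelli, G. Pacienza, *Subvarieties of complete intersections of large degree*, arXiv:2602.13083.

[C1] H. Clemens, *Curves on generic hypersurfaces*, Ann. Sci. École Norm. Sup. **19** (1986), 629–636.

[C2] H. Clemens, *Lower bounds on genera of subvarieties of generic hypersurfaces*, Comm. Algebra **31** (2003).

[ClR] H. Clemens, Z. Ran, *Twisted genus bounds for subvarieties of generic hypersurfaces*, Amer. J. Math. **126** (2004), 89–120.

[CR1] I. Coskun, E. Riedl, *Algebraic hyperbolicity of the very general quintic surface in $\mathbb P^3$*, Adv. Math. **350** (2019).

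[CR2] I. Coskun, E. Riedl, *Clustered families and applications to Lang-type conjectures*, arXiv:2010.11301.

[D] J.-P. Demailly, *Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials*, in Algebraic Geometry, Santa Cruz 1995, Amer. Math. Soc., 1997.

[E] L. Ein, *Subvarieties of generic complete intersections*, Invent. Math. **94** (1988), 163–169.

[G] *Genus bounds for curves in complete intersections*, arXiv:2612.33217.

[GKP] D. Greb, S. Kebekus, T. Peternell, *Movable curves and semistable sheaves*, Int. Math. Res. Not. (2016), 536–570.

[Gr] H. Grauert, *Mordells Vermutung über rationale Punkte auf algebraischen Kurven und Funktionenkörper*, Publ. Math. IHÉS **25** (1965), 131–149.

[L] S. Lang, *Hyperbolic and Diophantine analysis*, Bull. Amer. Math. Soc. **14** (1986), 159–205.

[LZ] S. Lou, J. Zhao, *Algebraic hyperbolicity of very general hypersurfaces in projective spaces*, arXiv:2609.15628.

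[P] G. Pacienza, *Subvarieties of general type on a general projective hypersurface*, Trans. Amer. Math. Soc. **356** (2004), 2649–2661.

[S] Y.-T. Siu, *Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type*, in Complex Geometry (Göttingen, 2000), Springer, 2002, 223–277.

[V] C. Voisin, *On a conjecture of Clemens on rational curves on hypersurfaces*, J. Differential Geom. **44** (1996), 200–213; correction, **49** (1998), 601–611.

[Vo] P. Vojta, *On algebraic points on curves*, Compositio Math. **78** (1991), 29–36.
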